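# Quantum domains: recursion, measurement and full abstraction in von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an operator-algebraic model of the quantum lambda calculus with measurement, general recursion and arbitrary recursive types. We first show that the expected probabilistic power domain on the quantum cpos of Kornell, Lindenhovius and Mislove does not exist. We then enlarge their category and construct the power domain there. The resulting model is adequate at all types. It is fully abstract at every interface through which a program cannot export a single-use function, and no model in C\*-algebras can drop this restriction. Full abstraction holds even though the model contains all Scott-continuous functions. As a special case, the Scott-continuous model of probabilistic FPC is equationally fully abstract, without parallel-or or any other added primitive.

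## 1. Introduction

Cho and Westerbaan [1] interpreted the quantum lambda calculus of Selinger and Valiron [2] in von Neumann algebras. Values denote \*-homomorphisms and computations denote completely positive maps. They proved adequacy, and left open recursion, inductive types and a concrete description of function types.

### Previous results

Pagani, Selinger and Valiron [3] gave an adequate model with recursion and lists, which Clairambault and de Visme [4] proved fully abstract. Tsukada and Asada [5] gave a fully abstract presheaf model with recursive types. In these models higher types do not denote operator algebras with their state spaces, and programs depend on duplicable arguments through power series.

The operator-algebraic models with recursion each lack a feature. The model of Péchoux, Perdrix, Rennela and Zamdzhiev [6] is first order. Those of Jia et al. [7] and Rice et al. [8] are higher order only on the classical side. The category **qCPO** of Kornell, Lindenhovius and Mislove [9] has quantum function spaces and recursive types, but no measurement. Its authors ask for a probabilistic power domain monad on **qCPO**, in order to model the quantum lambda calculus and Quantum FPC.

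For classical probabilistic languages, Scott-continuous models based on valuations are known to be adequate [12, 13]. The full abstraction theorems we know for Scott-continuous models add primitives such as parallel conditionals and statistical termination testers [14, 15]. Full abstraction without such primitives was obtained in a model of power series [16].

### New results

A *quantum operation* is a completely positive subunital map, regarded as an arrow in the opposite direction.

**Theorem A.** *Let $T$ be a monad on **qCPO** that is monotone on hom-sets. Suppose the canonical functor from finite quantum sets to its Kleisli category extends to a functor $J$ on all quantum operations between finite quantum sets. If $J$ is injective on the scalars $[0,1]$, then the scalars $J(s)$ are pairwise incomparable. In particular, divergence $J(0)$ is not below termination $J(1)$.*

So the notion of quantum order has to change.

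**Theorem B.** *There is a symmetric monoidal closed category $\mathbf L$ of ordered hereditarily atomic von Neumann algebras, whose tensor product is the spatial one. It contains cpos, quantum sets and **qCPO** as full subcategories. It carries a commutative monad $T$ with these properties.*

1. *Kleisli maps are quantum operations between ultraweakly dense C\*-subalgebras.*
2. *Kleisli hom-sets are cpos with least element $0$, and composition and tensor are continuous.*
3. *Between discretely ordered objects, the Kleisli maps are exactly the normal quantum operations, in the completely positive order.*

**Theorem C.** *The pair $(\mathbf L,T)$ models the affine quantum lambda calculus with arbitrary recursive types. At every type, the denotation of a configuration is the sum of the denotations of the terminal configurations to which it reduces.*

Write $A\multimap B$ for single-use functions and $A\to B$ for the duplicable functions $!(A\multimap B)$. An occurrence in a type is *positive* if the path to it enters an even number of function domains.

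**Theorem D.** *Let $\Gamma\vdash M,N:A$, where $\multimap$ has no positive occurrence in $(\bigotimes\Gamma)\to A$. Then $M$ and $N$ are contextually equivalent if and only if $[\![M]\!]=[\![N]\!]$.*

There is no restriction on the order of the types, on qubits, on type recursion, or on the use of $\multimap$ inside terms and contexts. Corollary 6.6 gives the classical special case.

These results have three limits. Like [9], we use only hereditarily atomic algebras. Theorem D concerns equality, not the contextual preorder. Finally, unlike [4, 5], it excludes positive occurrences of $\multimap$. Proposition 6.7 shows that every C\*-algebraic model fails to be fully abstract already at $\mathsf{bit}\multimap\mathsf{bit}$.

## 2. Quantum sets and the obstruction

Hilbert spaces denoted $H,H',K$ are finite-dimensional. A *chain* is an increasing sequence, a *cpo* is a poset with suprema of chains, and a *continuous* map is a monotone map preserving them. Operators carry the Löwner order.

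A *quantum set* $X$ [10] is given by a von Neumann algebra $\ell^\infty X=\prod_i B(H_i)$ with each $H_i$ finite-dimensional. A *function* $X\to Y$ is a normal unital \*-homomorphism $\ell^\infty Y\to\ell^\infty X$. We write $H$ for the quantum set with algebra $B(H)$, and $1$ for the one with algebra $\mathbb C$.

A *point* $x\in X(H)$ is a function $H\to X$, that is, a normal representation of $\ell^\infty X$ on $H$. Every point is a finite direct sum of irreducible points, called *atoms*. An *embedding* $v:x'\hookrightarrow x$ is an isometric intertwiner. A family indexed by points is *natural* if it is compatible with embeddings. Natural families are determined freely by their values on atoms, so:

- functions $X\to Y$ are the natural families of maps $X(H)\to Y(H)$;
- elements $0\le a\le 1$ of $B(K)\otimes\ell^\infty X$ are the natural families of operators $0\le a(x)\le 1$ on $K\otimes H$, where $a(x)=(\mathrm{id}\otimes x)(a)$.

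We call such an $a$ an *effect over $X$*. It is *scalar* if $K=\mathbb C$.

We recall what we need about **qCPO** [9, 11]. A quantum order $R$ assigns to $x\in X(H)$ and $y\in X(K)$ a linear subspace $R(x,y)\subseteq B(H,K)$, namely the relation $y^\dagger\circ R\circ x$. These subspaces contain all intertwiners and are closed under composition. The partial order on $X(H)$ is
$$x\sqsubseteq y\iff 1\in R(x,y).$$
In a quantum cpo every chain $(x_n)$ has a limit $x$, meaning that $R(x,y)=\bigcap_nR(x_n,y)$ for all $y$. The limit is then the supremum. Morphisms preserve limits.

**Proof of Theorem A.** Suppose $J(s_0)\sqsubseteq J(s_1)$ with $s_0\ne s_1$. An operator $0\le a\le1$ on $H$ is a quantum operation $H\to1$. Put
$$e(a)=J\big(s_0(1-a)+s_1a\big)\in (T1)(H).$$

First, a unit eigenvector of $a$ with eigenvalue $s$ embeds $e(s)$ in $e(a)$. Indeed, an eigenbasis defines a function $H\to\{1,\dots,n\}$ through which the operation factors. So $e(a)$ is the direct sum of the points $e(s)$ over the eigenvalues.

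Second, $a\le b$ implies $e(a)\sqsubseteq e(b)$. Both are Kleisli composites of the measurement $J(a,\,b-a,\,1-b)$ with a map out of the three-element set. These maps are $J(s_1,s_0,s_0)\sqsubseteq J(s_1,s_1,s_0)$.

Now let $s,t\in(0,1)$. For unit vectors $\xi,\zeta\in\mathbb C^2$ put
$$a=s|\xi\rangle\langle\xi|,\qquad b=1-(1-t)|\zeta\rangle\langle\zeta|.$$
We have $a\le b$ exactly when $s\langle\xi,b^{-1}\xi\rangle\le1$. This holds for a sufficiently small nonzero $\langle\zeta,\xi\rangle$. Then $1\in R(e(a),e(b))$. Composing with the intertwiners $\xi$ and $\zeta^*$ gives
$$0\ne\langle\zeta,\xi\rangle\in R(e(s),e(t)).$$
As this is a linear subspace of $\mathbb C$, we get $e(s)\sqsubseteq e(t)$. Exchanging $s$ and $t$ gives $e(s)=e(t)$ for all $s,t\in(0,1)$, contradicting injectivity. ∎

## 3. Löwner cpos

**Definition 3.1.** Let $X$ be a quantum set with a cpo structure on each $X(H)$. An effect $a$ over $X$ is *open* if every map $x\mapsto a(x)$ is continuous. We call $X$ a *Löwner cpo* if
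$$x\sqsubseteq y\iff a(x)\le a(y)\text{ for all open }a.$$
Morphisms of $\mathbf L$ are functions that are continuous on every $X(H)$. They are ordered pointwise.

Every quantum set is a Löwner cpo under equality. We call such objects *discrete*.

**Lemma 3.2.**

(a) *Let $S$ be a family of effects separating the points of a quantum set $X$. Order points by their values on $S$. Suppose each chain $(x_n)$ has a point $x$ with $s(x)=\lim s(x_n)$ for all $s\in S$. Then $X$ is a Löwner cpo, said to be* generated by $S$. *A function $f$ from a Löwner cpo to $X$ is a morphism if and only if each $s\circ f$ is open.*

(b) *In this situation the matrix entries of the $s(x)$ generate the range of $x$ as a unital algebra. An isometry intertwining all $s(x')$ and $s(x)$ is an embedding.*

(c) *For each $H$, let $X(H)$ be a set of families $(x_s)_{s\in S}$ of operators $0\le x_s\le1$ on $K_s\otimes H$. Suppose these sets are closed under direct sums, unitary conjugation, restriction to reducing subspaces of $H$, and limits of chains. Then they are the points of a Löwner cpo generated by the coordinates.*

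*Proof.* (a) The point $x$ is the supremum of the chain, so the members of $S$ are open. Both claims follow.

(b) If a unitary $u$ commutes with the entries, then $uxu^*=x$ by separation. The bicommutant theorem gives the first claim. Hence the range of an intertwining isometry reduces $x$, and the restricted point equals $x'$ by separation.

(c) Choose one irreducible family, on a space $H_i$, from each unitary equivalence class. Put $\ell^\infty X=\prod_iB(H_i)$. The given families are exactly the finite direct sums of these, up to unitary conjugation. By Schur's lemma they have the same intertwiners as the corresponding representations. Now apply (a). ∎

The open effects generate any Löwner cpo. By (b), the pointwise supremum of a chain of morphisms is natural. It is continuous by exchanging suprema. Thus hom-sets are cpos and composition is continuous.

### Tensor products and function spaces

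Let $X\otimes Y$ have algebra $\ell^\infty X\mathbin{\bar\otimes}\ell^\infty Y$. Its points on $H$ are the pairs $(x,y)\in X(H)\times Y(H)$ with commuting ranges. Any $x\in X(H)$ and $y\in Y(H')$ give a point $x\otimes y$ on $H\otimes H'$, and every atom has this form.

**Proposition 3.3.** *The effects $g$ for which $g(x\otimes y)$ is separately continuous generate a Löwner cpo structure on $X\otimes Y$. A function $f:X\otimes Y\to Z$ is a morphism if and only if $f(x\otimes y)$ is separately continuous. This makes $\mathbf L$ symmetric monoidal, with terminal unit $1$.*

*Proof.* The family contains $a\otimes1$ and $1\otimes b$ for open $a,b$. So it separates points, and the components of a chain $(x_n,y_n)$ are chains. Let $x,y$ be their suprema. The entries of $a(x)$ and $b(y)$ commute, being limits of commuting operators. By Lemma 3.2(b), $(x,y)$ is a point.

Let $m:B(H)\otimes B(H)\to B(H)$ be the linear map $s\otimes t\mapsto st$. Every commuting pair satisfies
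$$g(x,y)=(\mathrm{id}\otimes m)\big(g(x\otimes y)\big),$$
since both sides are ultraweakly continuous in $g$ and agree on elementary tensors. Separate continuity and monotonicity give $g(x_n\otimes y_n)\to g(x\otimes y)$. The map $m$ is bounded because $H$ is finite-dimensional. Hence $g(x_n,y_n)\to g(x,y)$, and Lemma 3.2(a) applies.

By construction $(x,y)\mapsto x\otimes y$ is separately continuous, so morphisms are separately continuous. Conversely, if $f$ is separately continuous and $c$ is open over $Z$, then $c\circ f$ is a generator.

Every point of $X\otimes Y$ is a direct sum of points $x\otimes y$. So an effect over $(X\otimes Y)\otimes Z$ is open exactly when $g(x\otimes y\otimes z)$ is continuous in each of the three variables. The same holds for the other bracketing, so the associator is an isomorphism of $\mathbf L$. The symmetry and unit maps clearly are too, and coherence is inherited from quantum sets. ∎

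**Proposition 3.4.** *$\mathbf L$ is monoidal closed, with $[X,Y](H)=\mathbf L(H\otimes X,Y)$ in the pointwise order.*

*Proof.* An element of the right side is a natural family of continuous maps $f:X(K)\to Y(H\otimes K)$. Give it the coordinates $b(f(x))$, for points $x$ of $X$ and open effects $b$ over $Y$.

We check the hypotheses of Lemma 3.2(c). Direct sums, unitary conjugates and suprema are formed pointwise. If a subspace $H'\subseteq H$ reduces all coordinates, then $H'\otimes K$ reduces each $f(x)$, by Lemma 3.2(b). The restricted family is natural, and it is continuous because its values on open effects are compressions of those of $f$.

A function $Z\to[X,Y]$ is now a family $g(z,x)$ of points of $Y$, natural in both variables and continuous in $x$. It is a morphism exactly when it is also continuous in $z$. By Proposition 3.3, these families are the morphisms $Z\otimes X\to Y$. ∎

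### Sums, limits and classical objects

The coproduct $\bigoplus_iX_i$ has algebra $\prod_i\ell^\infty X_i$ and is generated by the families $(a_i)$ of open effects. The central projections of the summands and their complements are among these. So comparable points induce the same decomposition $H=\bigoplus H_i$, and order and suprema are componentwise. The universal property follows. By closedness, $\otimes$ distributes over coproducts.

The limit of an inverse sequence has points $\varprojlim X_n(H)$. It is a Löwner cpo by Lemma 3.2(c), with the open effects of all the $X_n$ as coordinates.

**Proposition 3.5.** *For a cpo $D$, the continuous maps from $D$ to operators between $0$ and $1$ generate a Löwner cpo $\underline D$ with algebra $\ell^\infty(D)$. Morphisms $\underline D\to X$ are the continuous maps $D\to X(\mathbb C)$, and $\underline D\otimes\underline E=\underline{D\times E}$.*

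*Proof.* Points are finitely supported projection-valued measures on $D$. The indicator of $D\setminus{\downarrow}d$ is a generator. These indicators separate points, as one sees by taking a minimal $d$ at which two measures differ.

Let $(x_n)$ be a chain. Diagonalise $x_n$ in an orthonormal basis $(\xi_{n,j})_j$ with labels $d_{n,j}\in D$. Since $x_{n+1}({\downarrow}d)\le x_n({\downarrow}d)$ for all $d$,
$$\langle\xi_{n,j},\xi_{n+1,k}\rangle\ne0\implies d_{n,j}\le d_{n+1,k}.$$
The matrix of these inner products has nonzero determinant. So we can reorder the bases successively to get $d_{n,j}\le d_{n+1,j}$ for all $n,j$.

Along a subsequence the bases converge. Give the limit basis the labels $\sup_nd_{n,j}$, obtaining a point $x$. For each generator $a$, the chain $a(x_n)$ converges to $a(x)$ along that subsequence, hence converges to $a(x)$. The remaining claims follow from Lemma 3.2(a) and Proposition 3.3. ∎

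Thus $!X=\underline{X(\mathbb C)}$ is an idempotent comonad preserving $\otimes$ and $\oplus$. On algebras it is the modality of [1]. The operations $\otimes$, $\bigoplus$, $[-,-]$ and $!$ are continuous on hom-sets, by their pointwise descriptions.

**Proposition 3.6.** ***qCPO** is a full subcategory of $\mathbf L$.*

*Proof.* Fix a point $y\in X(K)$ of a quantum cpo. Let $a_y(x)$ be the projection onto the orthogonal complement of
$$R(x,y)^*\subseteq B(K,H)\cong\bar K\otimes H.$$
This family is natural because $R$ is closed under composition with intertwiners. It is monotone by transitivity, and continuous by the definition of limits.

If $a_y(x)\le a_y(y)$, then $1\in R(y,y)\subseteq R(x,y)$, so $x\sqsubseteq y$. Thus open effects detect the order. In both categories the morphisms are the functions preserving suprema of chains of points. ∎

So the order of a quantum cpo is detected by open *projections*. The next section needs general open effects.

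## 4. The power domain

Let $C(X)\subseteq\ell^\infty X$ be the norm-closed span of the scalar open effects. By polarisation it contains the matrix entries of all open effects.

**Lemma 4.1.** *$C(X)$ is an ultraweakly dense unital C\*-subalgebra of $\ell^\infty X$.*

*Proof.* The function $t/(1+\epsilon t)$ is operator monotone. So if $c$ is open, then so is $c(1+\epsilon c)^{-1}$. Therefore the norm limit
$$c^2=\lim_{\epsilon\to0}\epsilon^{-1}\big(c-c(1+\epsilon c)^{-1}\big)$$
has entries in $C(X)$.

For scalar open effects $a,b$, take $c=\frac12(p\otimes a+q\otimes b)$ with $p=|0\rangle\langle0|$ and $q=|+\rangle\langle+|$. The matrices $p,q,pq,qp$ are linearly independent, and the coefficient of $pq$ in $4c^2$ is $ab$. Hence $ab\in C(X)$.

By Lemma 3.2(b), the atoms remain irreducible and pairwise inequivalent on $C(X)$. Density follows from the bicommutant theorem. ∎

For a completely positive subunital map $\nu:C(X)\to B(H)$, write $a(\nu)=(\mathrm{id}\otimes\nu)(a)$. Order these maps by their values on open effects. A chain converges pointwise on $C(X)$, by uniform boundedness, and its limit is its supremum.

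A *compression* of $\nu$ is a map $v^*\nu(\cdot)v$ with $v$ a contraction. Compressions of points are called *simple*.

**Definition.** $TX(H)$ is the least set containing the simple maps and closed under suprema of chains.

Completing the simple maps, rather than taking all valuations, follows the classical construction in [13]. By *induction on $\nu$* we mean checking a property on simple maps and showing that it passes to suprema of chains.

By induction, in one variable at a time, $TX$ is closed under direct sums and compressions. Lemma 3.2(c) makes it a Löwner cpo generated by the coordinates $\nu\mapsto a(\nu)$. It is closed under subconvex combinations, and $0$ is least in each $TX(H)$.

**Lemma 4.2.** *If open effects $a_n$ increase pointwise to $a$, then $a$ is open, and $a_n(\nu)\uparrow a(\nu)$ for every $\nu\in TX(H)$.*

*Proof.* Exchanging two suprema proves the first claim and the inductive step of the second. The second claim is clear for simple $\nu$. ∎

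A morphism $f:X\to TY$ defines a map $f^\circ$ by $(f^\circ b)(x)=f(x)(b)$. This identifies such morphisms with the completely positive subunital maps $\phi:C(Y)\to C(X)$ satisfying two conditions:

- the matrix amplifications of $\phi$ preserve open effects;
- $x\circ\phi\in TY(H)$ for every $x\in X(H)$.

For such a $\phi$, induction gives $\nu\circ\phi\in TY(H)$ for all $\nu\in TX(H)$. So these maps are closed under composition. They form a category $\mathbf K$ with the same objects as $\mathbf L$, and with
$$\mathbf K(X,Y)=\mathbf L(X,TY)$$
naturally in $X$. Hence $T$ is right adjoint to the inclusion $\mathbf L\to\mathbf K$, and defines a monad with Kleisli category $\mathbf K$. Composition is continuous in one argument by the definition of the order, and in the other by Lemma 4.2. That lemma also shows that $T$ is continuous on hom-sets.

**Proposition 4.3.** *The monad $T$ is commutative. The tensor product of $\mathbf K$ is continuous and preserves subconvex combinations in each variable.*

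*Proof.* Let $g$ be open over $X\otimes Y$ and let $\nu\in TY(H')$. For each point $x$, the effect $g(x\otimes-)$ is open over $Y$. Put
$$g_\nu(x)=g(x\otimes-)(\nu).$$
By induction on $\nu$, this is an open effect over $X$, with $H'$ absorbed into its coefficient space.

For $\mu\in TX(H)$, the operator $g_\nu(\mu)$ is continuous in $\mu$ because $g_\nu$ is open. It is continuous in $\nu$ by Lemma 4.2. When $\mu$ and $\nu$ are compressions of $x$ and $y$, it is the value of $g$ at the corresponding compression of $x\otimes y$. Induction in each variable therefore gives a unique element $\mu\otimes\nu\in T(X\otimes Y)(H\otimes H')$ with
$$g(\mu\otimes\nu)=g_\nu(\mu)\quad\text{for all open }g.$$
By this formula the operation is continuous in each variable, and commutes with direct sums, compressions and subconvex combinations.

Define $(f\otimes f')(x\otimes y)=f(x)\otimes f'(y)$ for Kleisli maps $f,f'$. This is a Kleisli map by Proposition 3.3. It remains to check symmetry, associativity and the unit laws for $\mu\otimes\nu$, and the identity
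$$(\mu\otimes\nu)\circ(f\otimes f')^\circ=(\mu\circ f^\circ)\otimes(\nu\circ f'^\circ).$$
In each case the two sides agree on points, commute with compressions, and are continuous in each variable. So they agree by induction. Thus $\mathbf K$ is symmetric monoidal and $\mathbf L\to\mathbf K$ is strict symmetric monoidal, which is equivalent to commutativity. ∎

**Proof of Theorem B.** Only item 3 remains. If $Y$ is discrete, every effect is open. So $C(Y)=\ell^\infty Y$, and $\nu\sqsubseteq\nu'$ means that $\nu'-\nu$ is completely positive. In that case $\|\nu'-\nu\|=\|\nu'(1)-\nu(1)\|$. Hence chains converge in norm and every element of $TY(H)$ is normal.

Conversely, a normal completely positive subunital map into $B(H)$ is supported on countably many atoms. Its finite truncations are simple by Stinespring's theorem, so it lies in $TY(H)$. Apply this to each atom of a discrete domain $X$. ∎

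## 5. The language and adequacy

### Syntax

Types are the possibly infinite trees with finitely many distinct subtrees that are built by
$$A,B::=\mathsf{qbit}\mid1\mid A\otimes B\mid A\oplus B\mid A\multimap B\mid A\to B.$$
Thus recursive types of arbitrary variance are available. Put $\mathsf{bit}=1\oplus1$.

A type is *classical* if no $\mathsf{qbit}$ or $\multimap$ is reachable from its root through $\otimes$ and $\oplus$ alone. The general modality of [1, 2] is obtained by pushing $!$ through $\otimes$ and $\oplus$, with $!\mathsf{qbit}$ empty as in [1].

Values and computations, with type annotations suppressed, are
$$\begin{aligned}
V,W::={}&x\mid *\mid(V,W)\mid\mathsf{in}_iV\mid\lambda x.M\mid\lambda^!x.M\\
M,N::={}&\mathsf{ret}\,V\mid\mathsf{let}\ x=M\ \mathsf{in}\ N\mid VW\mid\mathsf{let}\ (x,y)=V\ \mathsf{in}\ M\\
&\mid\mathsf{case}\ V\ \{\mathsf{in}_ix\mapsto M_i\}_{i=1,2}\mid\mathsf{new}\mid\mathsf{meas}\,V\mid\mathsf g\,V.
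\end{aligned}$$
Here $\mathsf g$ ranges over any set of unitary gates containing the Hadamard and phase gates.

Typing is affine. Variables of classical type may be used freely. Other variables are used at most once, with the branches of a case sharing their context. The abstraction $\lambda x.M$ has type $A\multimap B$. The abstraction $\lambda^!x.M$ has type $A\to B$ and may have only classical free variables. Both kinds can be applied.

Mutual recursion is definable. Given bodies $M_j$ for functions $f_j$ from $A_j$ to $B_j$, use the classical type $Z=\bigotimes_j((Z\otimes A_j)\to B_j)$ and put
$$f_j[r]=\lambda^!x.\ \mathsf{let}\ (g_1,\dots,g_k)=r\ \mathsf{in}\ g_j(r,x),\qquad V=\big(\lambda^!(r,x).\,M_j[\vec f[r]/\vec f]\big)_j.$$
Then $f_j[V]\,W$ reduces to $M_j[\vec f[V]/\vec f,\,W/x]$. Using $\lambda$ in $f_j[r]$ gives closed values of type $A_j\multimap B_j$ instead. In particular, there is a divergent computation $\Omega$.

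### Reduction

A *configuration* $(\rho,M)$ consists of a positive operator $\rho$ of trace at most $1$ on a finite register of qubit variables, and a computation whose free variables lie in that register. Reduction takes place in contexts $E::=[\,]\mid\mathsf{let}\ x=E\ \mathsf{in}\ N$. The steps are:

- the usual β-rules for application, the two lets, and case;
- $\mathsf{new}$ adjoins a qubit in state $|0\rangle$ and returns it;
- $\mathsf g\,\vec q$ conjugates $\rho$ by the gate and returns $\vec q$;
- $(\rho,E[\mathsf{meas}\,q])$ has the two successors $(\langle b|_q\,\rho\,|b\rangle_q,\ E[\mathsf{ret}\,b])$.

Configurations $(\rho,\mathsf{ret}\,V)$ are *terminal*. For closed $M:1$, let $\Pr(M)$ be the sum of the traces at the terminal nodes of the reduction tree of $(1,M)$. Terms are *contextually equivalent*, written $M\simeq N$, if $\Pr(\mathcal C[M])=\Pr(\mathcal C[N])$ for every closing context $\mathcal C$ of type $1$.

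### Interpretation of types

A *pattern* is a finite value built by $*$, pairs and injections from distinct *slots*, each of qubit or function type. A value whose free variables have qubit or function types is uniquely $p(\vec q,\vec V)$, a pattern filled with qubit variables and function values. This decomposition follows [18].

Let $D=(D_G)$ be a family of objects indexed by the function types. Interpret a type as the coproduct, over its patterns, of the tensor product of the slots. A qubit slot denotes the discrete object $\mathbb C^2$, and a slot of type $G$ denotes $D_G$. Call the result $A[D]$. Define
$$\mathcal F(D)_{A\multimap B}=\big[A[D],\,T(B[D])\big],\qquad\mathcal F(D)_{A\to B}=\ !\big[A[D],\,T(B[D])\big].$$
This is a locally continuous functor of mixed variance. The zero function gives an embedding–projection pair from the constant family $1$ to $\mathcal F(1)$.

We apply the theorem of Smyth and Plotkin [17]: in a cpo-enriched category with limits of inverse sequences, chains of embedding–projection pairs have bilimits, and locally continuous functors preserve them. The bilimit of the $\mathcal F^n(1)$ gives an interpretation that preserves $1$, $\otimes$ and $\oplus$ and satisfies
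$$[\![A\multimap B]\!]\cong\big[[\![A]\!],T[\![B]\!]\big],\qquad[\![A\to B]\!]\cong\underline{\mathbf K([\![A]\!],[\![B]\!])}.$$
It also gives endomorphisms $\pi_n\uparrow\mathrm{id}$ of every type. They act on the function slots of each pattern, and at function types
$$\pi_0f=0,\qquad\pi_{n+1}f=\pi_n\circ f\circ\pi_n.\tag{1}$$

Function types are now concrete. We have $\ell^\infty[\![A\multimap B]\!]=\prod_fB(H_f)$, where $f$ ranges over the irreducible Kleisli maps $H_f\otimes[\![A]\!]\to[\![B]\!]$ up to unitary equivalence. These are quantum operations with a finite-dimensional program register. For first-order $A$ and $B$, this algebra has the same finite-dimensional normal representations as the abstractly defined one in [1].

### Interpretation of terms

Values denote morphisms of $\mathbf L$ and computations denote morphisms of $\mathbf K$, by the standard monadic clauses. Discarding is the map to $1$. Classical types denote cpos, and copying is their diagonal. Abstraction is currying, and $\lambda^!$ factors through $!$ by Proposition 3.5. The quantum primitives denote their usual operations, by Theorem B(3).

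Substitution of a value is interpreted by composition. This follows by induction on terms from two facts. Morphisms of $\mathbf L$ commute with discarding. Values of classical type have only classical free variables, so they denote maps of cpos and commute with copying and with $!$.

A configuration $c=(\rho,M)$ of type $A$ denotes the functional $[\![c]\!]=\operatorname{tr}(\rho\,[\![M]\!]^\circ(-))$ on $C([\![A]\!])$. Substitution and the monad laws give, for nonterminal $c$,
$$[\![c]\!]=\sum_{c\to c'}[\![c']\!].\tag{2}$$

**Proof of Theorem C.** We discount each step, a device familiar from Markov chains; compare [21]. For $0<t\le1$, define $[\![-]\!]_t$ by the same clauses, but multiply by $t$ at every computation constructor other than $\mathsf{ret}$.

Values still denote morphisms of $\mathbf L$, so substitution remains valid. Evaluation contexts act linearly, and a step consumes one constructor in evaluation position. So (2) becomes
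$$[\![c]\!]_t=t\sum_{c\to c'}[\![c']\!]_t.$$
Iterate this $n$ times. The nonterminal remainder has norm at most $t^n$, because denotations are subunital and the traces at depth $n$ sum to at most $1$. Hence for $t<1$,
$$[\![c]\!]_t=\sum_{d}t^{\operatorname{depth}(d)}[\![d]\!]_t,$$
where $d$ ranges over the terminal nodes below $c$.

All semantic clauses are continuous, so $[\![M]\!]_t\uparrow[\![M]\!]$ along any chain $t\uparrow1$. Evaluating on a scalar open effect and using monotone convergence gives $[\![c]\!]=\sum_d[\![d]\!]$. ∎

In particular $[\![M]\!]=\Pr(M)$ for closed $M:1$. By compositionality, equal denotations imply contextual equivalence.

## 6. Full abstraction

By abstracting over $\Gamma$, it suffices to treat closed values $W_0\simeq W_0'$ of a type $F=A\to B$ with no positive $\multimap$.

We execute programs symbolically, recording their calls to unknown functions as in [18]. We then test them by contexts with numerical parameters, as in [16, 4]. The difficulty is that a context learns about a function argument only by running it, which triggers further calls to that same context. The key step, Lemma 6.2, separates these nested calls from the outer ones.

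### 6.1 Symbolic execution

Call the positive subtrees of $F$ *output types* and the negative ones *input types*. Declare $1$ to be both, and add $B\to1$ as an input type for each output type $B$. Every output function type is duplicable.

For each input function type fix countably many variables, called *names*. Use only the gates of $W_0$ and $W_0'$ together with the Hadamard and phase gates.

A *box* is a value of an output function type whose free variables are names of duplicable type. There are countably many boxes.

A *program* is a computation of output type whose free variables are qubits and names. Names stand for closed values, so we allow a name of type $\multimap$ to be repeated, though never under $\lambda^!$. A program is *proper* if it is well typed with names treated as ordinary variables.

Every program is exactly one of the following:

- reducible by an ordinary step;
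- a return $\mathsf{ret}\ p(\vec q,\vec W)$;
- a call $E[a\ p(\vec q,\vec W)]$ to a name $a$.

In the last two cases the $\vec W$ are boxes.

Let $\sigma_1,\dots,\sigma_4$ be the projections onto $|0\rangle$, $|1\rangle$, $|+\rangle$ and $(|0\rangle+i|1\rangle)/\sqrt2$. They form a basis of the Hermitian $2\times2$ matrices, and each can be prepared and tested in the language. A *marked pattern* $\alpha$ has one of them attached to each qubit slot. Write $\sigma_\alpha$ for their tensor product.

A *shape* $s=(a,\alpha,\beta,\vec b)$ consists of a name $a$, marked patterns $\alpha$ and $\beta$ of its domain and codomain, and names $\vec b$ for the function slots of $\beta$. An *event* $\varepsilon=(s,\vec W)$ adds boxes for the function slots of $\alpha$. Fix positive dyadic rationals $\omega_s$ with $\sum_s\omega_s\le1$.

Extend reduction to calls. For each shape $s=(a,\alpha,\beta,\vec b)$ with $\alpha$ a marking of $p$, add the transition
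$$\big(\rho,\,E[a\ p(\vec q,\vec W)]\big)\xrightarrow{(s,\vec W)}\big(\omega_s\operatorname{tr}_{\vec q}(\sigma_\alpha\rho)\otimes\sigma_\beta,\ E[\mathsf{ret}\ \beta(\vec q\,',\vec b)]\big),\tag{3}$$
where $\vec q\,'$ are fresh qubits. The traces of the successors sum to at most $\operatorname{tr}\rho$.

Take an indeterminate $z_\varepsilon$ for each event. For a program $M:1$ without free qubits, put
$$\Phi_M(z)=\sum_rw(r)\prod_{\varepsilon\text{ on }r}z_\varepsilon.$$
Here $r$ ranges over the paths from $(1,M)$ to a terminal configuration, and $w(r)$ is the final trace. The coefficients are nonnegative and sum to at most $1$.

A *test* for an output type $A\to B$ is a triple $\tau=(\alpha,\vec a,c)$. It consists of a marked pattern of $A$, names for its function slots, and a name $c:B\to1$. For a box $W$ define
$$\tau[W]=\text{prepare }\vec q\text{ in state }\sigma_\alpha;\ \ \mathsf{let}\ y=W\,\alpha(\vec q,\vec a)\ \mathsf{in}\ c\,y.$$
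Put $u_{\vec W}(z)=(\Phi_{\tau[W_i]}(z))_{i,\tau}$. These series have no constant term, because a terminating test calls $c$.

### 6.2 A family of contexts

For each shape $s$, take indeterminates indexed by pairs $(i,\tau)$, where $i$ is a function slot of its argument pattern and $\tau$ is a test for that slot. Let $\mathcal P$ be the real Banach space of families of power series $P_s=\sum_mP_{s,m}\,m$ in these indeterminates, with norm $\|P\|=\sum_{s,m}|P_{s,m}|$. Let $\mathcal B$ be its open ball of radius $\frac12$.

For a family $z=(z_\varepsilon)$ with $\|z\|_\infty\le\frac12$, define
$$\Xi_P(z)_{(s,\vec W)}=P_s(u_{\vec W}(z)).$$
We have $\|u_{\vec W}(z)\|_\infty\le\frac12$. On a ball of radius $\frac12$, the gradient of a monomial of degree $d$ has $\ell^1$-norm at most $d\,2^{1-d}\le1$. Hence $\|\Xi_P(z)\|_\infty\le\|P\|$, and every row of the Jacobian of $\Xi_P$ has $\ell^1$-norm at most $\|P\|$.

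So for $P\in\mathcal B$ the map $\Xi_P$ has a unique fixed point $z(P)$ in the ball, and $z(0)=0$. The same estimates hold over $\mathbb C$. There the iterates $\Xi_P^n(0)$ are holomorphic in $P$ and converge uniformly. Thus $z(P)$ is analytic in $P$.

Let $\mathcal N$ be the set of real power series $\Psi=\sum_m c_mz^m$ such that
$$\sum_m|c_m|\,r^{\deg m}<\infty\ \text{ for all }r<1,\qquad\Psi(z(P))=0\ \text{ for all }P\in\mathcal B.$$
For boxes of the same type, define
$$W\sim W'\iff\Phi_{\tau[W]}-\Phi_{\tau[W']}\in\mathcal N\ \text{ for every test }\tau.$$

**Lemma 6.1.** *Contextually equivalent closed boxes satisfy $W\sim W'$.*

*Proof.* Let $P\in\mathcal B$ have finitely many nonzero coefficients, all positive dyadic rationals. We replace each name $a$ by a closed value $\hat a$, and write $\hat M$ for the result of this substitution. On an argument, $\hat a$ does the following.

1. It chooses a shape $s=(a,\alpha,\beta,\vec b)$ and a monomial $m$ with probability $\omega_sP_{s,m}$, diverging with the remaining probability.
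2. It matches its argument against $\alpha$ and tests the qubits against $\sigma_\alpha$, diverging on failure.
3. For each factor $(i,\tau)$ of $m$, it runs $\hat\tau$ on the $i$-th function in the argument.
4. It prepares $\sigma_\beta$ and returns $\beta$ filled with those qubits and the values $\hat b$.

Step 3 is well typed because output function types are duplicable. All but finitely many $\hat a$ simply diverge, so this is a finite mutual recursion.

Put $\zeta_{(s,\vec W)}=P_s\big((\Pr(\widehat{\tau[W_i]}))_{i,\tau}\big)$. The tests in step 3 are closed. So they act only on fresh qubits, and each multiplies the state of the remaining register by its termination probability. Therefore the complete executions of a call that choose $s$ have, in total, the effect of transition (3) multiplied by $\zeta_{(s,\vec W)}$.

A terminating path of $\hat M$ decomposes uniquely into steps of $M$ and complete executions of its calls. Hence $\Pr(\hat M)=\Phi_M(\zeta)$. Applying this to all $\tau[W]$ gives $\zeta=\Xi_P(\zeta)$. Since $\|\zeta\|_\infty\le\|P\|$, we conclude that $\zeta=z(P)$.

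Contextual equivalence now gives $\Phi_{\tau[W]}(z(P))=\Phi_{\tau[W']}(z(P))$ for these $P$. By continuity and the identity theorem, equality holds on the intersection of $\mathcal B$ with each finite-dimensional coordinate subspace. By density it holds on $\mathcal B$. ∎

### 6.3 Decoupling

Call two events equivalent if they have the same shape and $\sim$-equivalent boxes. A *profile* is a finite multiset of equivalence classes of events. For a series $\Psi$, let $\Psi[g]$ be the sum of the coefficients of the monomials with profile $g$.

**Lemma 6.2.** *If $\Psi\in\mathcal N$, then $\Psi[g]=0$ for every profile $g$.*

*Proof.* Let $\mathcal Z$ be the closed subspace of $\ell^\infty(\text{events})$ consisting of the real families constant on equivalence classes. We show that $\mathcal N$ is closed under the directional derivatives $\partial_h$ for $h\in\mathcal Z$. These derivatives preserve the summability condition, so only the vanishing condition needs proof.

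Call $P$ *generic* if $u_W(z(P))\ne u_{W'}(z(P))$ for all inequivalent boxes $W,W'$ of the same type. Each such pair excludes a subset of the zero set of a nonzero analytic function. There are countably many pairs, so generic points are dense in $\mathcal B$ by Baire's theorem.

Fix a generic $P$ and write $z=z(P)$. Let $\Delta$ be the Jacobian of $\Xi_P$ at $z$, and put $\Lambda=(1-\Delta)^{-1}$. Since $\|\Delta\|<\frac12$, we have $\|\Lambda-1\|<1$. The map $\Xi_P$ is linear in $P$. Differentiating the fixed-point equation therefore shows that the derivative of $z(P)$ in direction $Q$ is $\Lambda\,\Xi_Q(z)$.

Let $\Psi\in\mathcal N$. The functional $\ell=D\Psi(z)\Lambda$ then annihilates every $\Xi_Q(z)$. It is given by a summable family $(\ell_\varepsilon)$, since $D\Psi(z)$ is summable and the rows of $\Delta$ are uniformly summable. Taking $Q$ to be one monomial $m$ at one shape $s$ gives
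$$\sum_{\vec W}\ell_{(s,\vec W)}\ m(u_{\vec W}(z))=0.$$
Thus the finite signed measure $\sum_{\vec W}\ell_{(s,\vec W)}\,\delta_{u_{\vec W}(z)}$, on a countable power of $[-1,1]$, has all moments zero. By Stone–Weierstrass it is zero.

By genericity, two of these atoms coincide exactly when their events are equivalent. So $\ell$ sums to zero over each class. We have proved
$$D\Psi(z)\,\Lambda h=0\qquad(\Psi\in\mathcal N,\ h\in\mathcal Z).\tag{4}$$

For equivalent events $\varepsilon,\varepsilon'$, the fixed-point equation shows that $z_\varepsilon-z_{\varepsilon'}\in\mathcal N$. Applying (4) to these linear series gives $\Lambda\mathcal Z\subseteq\mathcal Z$. Hence $\Lambda^{-1}=\sum_n(1-\Lambda)^n$ also preserves $\mathcal Z$, and $\Lambda\mathcal Z=\mathcal Z$.

Now (4) says that $(\partial_h\Psi)(z(P))=0$ for all $h\in\mathcal Z$. This holds for generic $P$, hence for all $P\in\mathcal B$ by continuity. So $\partial_h\Psi\in\mathcal N$.

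Iterating and evaluating at $z(0)=0$ shows that every homogeneous part of $\Psi$ vanishes on $\mathcal Z$. Let $h$ take values $t_1,\dots,t_k$ on finitely many classes and $0$ elsewhere. Each homogeneous part becomes a polynomial in the $t_j$ whose coefficients are the numbers $\Psi[g]$. They must vanish. ∎

### 6.4 From runs to denotations

An *interpretation of boxes* $I$ assigns to each box $W:G$ a continuous map from the cpo of values of its free names to $[\![G]\!]$, compatibly with bijective renaming. We compare maps on different contexts by weakening to a common context. Call $I$ *invariant* if $W\sim W'$ implies $I(W)=I(W')$.

For proper programs, define Kleisli maps $[\![M]\!]_I$ as the least solution of the equations below. We use term notation for semantic operations, and $\mathsf{match}$ for copairing over all patterns, filled with fresh variables.

- If $M$ has ordinary successors $M_j$, reached by register operations $\kappa_j$, then $[\![M]\!]_I=\sum_j[\![M_j]\!]_I\circ\kappa_j$.
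- $[\![\mathsf{ret}\ p(\vec q,\vec W)]\!]_I=\mathsf{ret}\ p(\vec q,I\vec W)$.
- For a call,
$$[\![E[a\,p(\vec q,\vec W)]]\!]_I=\mathsf{let}\ y=a\,p(\vec q,I\vec W)\ \mathsf{in}\ \mathsf{match}\ y\ \big\{p'(\vec q\,',\vec b)\mapsto[\![E[\mathsf{ret}\ p'(\vec q\,',\vec b)]]\!]_I\big\}_{p'}.$$

Define a new interpretation by
$$\Theta(I)(W)=\lambda^!y.\ \mathsf{match}\ y\ \big\{p(\vec q,\vec a)\mapsto[\![W\,p(\vec q,\vec a)]\!]_I\big\}_p.$$
All these operations are continuous. Let $I_\infty=\sup_n\Theta^n(0)$ be the least fixed point of $\Theta$.

**Lemma 6.3.** *If $I$ is invariant, so is $\Theta(I)$. Hence $I_\infty$ is invariant.*

*Proof.* Let $W\sim W'$ have type $A\to B$. Take a test $\tau=(\alpha,\vec a,c)$ with distinct fresh names, and put $M=\tau[W]$ and $M'=\tau[W']$.

It suffices to prove $[\![M]\!]_I=[\![M']\!]_I$ for all such tests. Indeed, $[\![M]\!]_I$ is $[\![W\,\alpha(\vec q,\vec a)]\!]_I$ preceded by the preparation of $\sigma_\alpha$ and followed by $c$. The states $\sigma_\alpha$ span the operators on $\vec q$. The values of $c$ are all the scalar open effects, whose span is dense in $C([\![B]\!])$.

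*Step 1: expansion into runs.* Let $N_0$ be the set of names in $M$ and $M'$. A *clean run* is a finite sequence of ordinary steps and unmarked answers to calls, ending in a return, whose answers use pairwise distinct names outside $N_0$. It records measurement outcomes. Unfolding the least solution, with Lemma 4.2 for the countable matches, gives
$$[\![M]\!]_I=\sum_r[\![r]\!]_I.$$
The sum is over clean runs up to renaming, and $[\![r]\!]_I$ is the composite of the operations along $r$.

Enumerate the names outside $N_0$ of each type $G$. Call a clean run *standard* if, for each $G$, the names it introduces are the first $n_G$ in this enumeration, for some $n_G$. Each renaming class contains exactly $\prod_Gn_G!$ standard runs. So we may sum over standard runs and divide by this number.

*Step 2: removing the qubits.* Let $(\sigma_i^\vee)$ be the basis dual to $(\sigma_i)$ under the trace pairing. The identity operation on a qubit is
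$$\sum_i\sigma_i^\vee\operatorname{tr}(\sigma_i\,\cdot)=\sum_i\sigma_i\operatorname{tr}(\sigma_i^\vee\,\cdot).$$
Composition and tensor in $\mathbf K$ preserve subconvex combinations, so they extend multilinearly to real linear spans.

In $[\![r]\!]_I$, insert the first expansion on each qubit entering a call and the second on each qubit leaving one. In each resulting summand the register operations form a closed circuit, which is a scalar. By (3),
$$[\![r]\!]_I=\sum_{r'\text{ a marking of }r}\frac{w(r')}{\omega(r')}\,v(r').$$
Here $\omega(r')$ is the product of the $\omega_s$ along $r'$. If $r'$ has events $\varepsilon_1,\dots,\varepsilon_k$, then
$$v(r')=\mathsf{let}\ \vec b_1=\nu_{\varepsilon_1}\ \mathsf{in}\ \cdots\ \mathsf{let}\ \vec b_k=\nu_{\varepsilon_k}\ \mathsf{in}\ \mathsf{ret}\,*.$$
For $\varepsilon=((a,\alpha,\beta,\vec b),\vec W)$, the map $\nu_\varepsilon$ applies $a$ to the pattern $\alpha$ filled with $\sigma_\alpha^\vee$ and $I\vec W$. It keeps the summand $\beta$ of the result and pairs its qubits with $\sigma_\beta^\vee$. It is a finite real linear combination of Kleisli maps.

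*Step 3: $v(r')$ depends only on the profile.* Take two marked clean runs, each of $M$ or of $M'$, with the same profile. Match their events bijectively within equivalence classes. Matched events call the same name and introduce the same names. By invariance they have the same map $\nu_\varepsilon$.

If $I(V)=I(V')$, this function on a product of cpos depends only on the names free in both $V$ and $V'$. So each $\nu_\varepsilon$ needs only names that belong to $N_0$ or are introduced earlier in *both* runs. The two event orders are thus linear extensions of one dependency order. They differ by swaps of adjacent independent events, and commutativity of $T$ validates each swap. We may therefore write $v(g)$ for a profile $g$.

*Step 4: summation.* Group the standard runs by their unmarked profile $\bar g$. This is legitimate because the terms $[\![r]\!]_I$ are positive. Whether a path is a marking of a standard run depends only on $\bar g$, as do the numbers $n_G$.

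Only finitely many profiles $g$ lie over each $\bar g$, and the weights $w$ are summable. So we may rearrange within each group, obtaining
$$[\![M]\!]_I=\sum_{\bar g}\frac1{\prod_Gn_G!}\sum_{g\text{ over }\bar g}\frac{\Phi_M[g]}{\omega(g)}\,v(g).$$
We take the sum over the standard profiles arising from $M$ or $M'$. The same formula holds for $M'$. Since $W\sim W'$, Lemma 6.2 gives $\Phi_M[g]=\Phi_{M'}[g]$ for every $g$. ∎

### 6.5 Approximation

It remains to identify $I_\infty$ with the actual denotation. We use labels in the manner of Hyland and Wadsworth [19], and reducibility via evaluation contexts [22].

Add labelled function values $V^n$ and labelled computations $M^n$, both interpreted by composing with $\pi_n$. Allow $E^n$ as an evaluation context. For a filled pattern $U$, let $U^n$ label each of its function slots. Add the steps
$$V^{n+1}U\to(V\,U^n)^n,\qquad(\mathsf{ret}\,U)^n\to\mathsf{ret}\,U^n.$$
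A program $E[V^0U]$ has no successor and denotes $0$. By (1), the new steps preserve denotations. They also preserve the erasure $|M|$, obtained by deleting all labels.

Call a pattern filled with qubits and names *generic*. The *successors* of a labelled program are:

- its reducts, for either outcome of a measurement;
- for a call $E[a\,U]$, each $E[\mathsf{ret}\,U']$ with $U'$ generic;
- for a call or return that passes boxes $\vec W$, each $W_i\,U'$ with $U'$ generic.

A program is *well founded* if it starts no infinite sequence of successors. A box $W$ is well founded if $W\,U$ is well founded for all generic $U$.

**Lemma 6.4.** *Labelling every abstraction of a closed box gives a well-founded box.*

*Proof.* Ignore affinity and quantum states, and treat qubits and names as constants. This only adds paths.

For a set $\mathcal S$ of values, work type by type. Let $\mathcal S^\perp$ consist of the contexts $E$ such that $E[\mathsf{ret}\,U]$ is a well-founded program for all $U\in\mathcal S$. Let $\mathcal S^{\perp\perp}$ consist of the computations $M$ such that $E[M]$ is well founded for all $E\in\mathcal S^\perp$.

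Define $\mathcal S_n$ and $\mathcal G_n=\{U^n:U\in\mathcal S_n\}$ by induction on $n$. A filled pattern lies in $\mathcal S_n$ if all its function slots do. Every value lies in $\mathcal S_0$. A function value $V$ lies in $\mathcal S_{n+1}$ if $V\,U^n\in\mathcal S_n^{\perp\perp}$ for all $U\in\mathcal S_n$.

(a) *If $V\in\mathcal S_{n+1}$ and $U\in\mathcal S_n$, then $V^{n+1}U\in\mathcal G_n^{\perp\perp}$.* The application steps to $(VU^n)^n$, and $E\in\mathcal G_n^\perp$ implies $E[[\,]^n]\in\mathcal S_n^\perp$. Also, $V^0U$ lies in every set $\mathcal S^{\perp\perp}$.

(b) *$\mathcal G_n\subseteq\mathcal S_m$ for all $m,n$.* Use induction on $m+n$. The cases $m=0$ and $n=0$ are immediate. Let $V\in\mathcal S_{n+1}$ be a function and let $U\in\mathcal S_m$. Then $U^m\in\mathcal G_m\subseteq\mathcal S_n$. By (a),
$$V^{n+1}U^m\in\mathcal G_n^{\perp\perp}\subseteq\mathcal S_m^{\perp\perp}.$$
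So $V^{n+1}\in\mathcal S_{m+1}$.

(c) Let $\mathcal G$ consist of the values each of whose function slots lies in some $\mathcal G_n$. Then $\mathcal G_n\subseteq\mathcal G\subseteq\mathcal S_m$. *Take a term without names, with labels exactly on its abstractions, and substitute members of $\mathcal G$ for its free variables. The result lies in $\mathcal G$ for a value, and in $\mathcal G^{\perp\perp}$ for a computation.*

Use induction on the term. Application follows from (a). For $(\lambda x.M)^{n+1}$ and $U\in\mathcal S_n$, the term $(\lambda x.M)U^n$ steps into $\mathcal G^{\perp\perp}\subseteq\mathcal S_n^{\perp\perp}$, as required. The same holds for $\lambda^!$, and label $0$ is immediate. For sequencing, the induction hypothesis for $N$ shows that $E\in\mathcal G^\perp$ implies $E[\mathsf{let}\ x=[\,]\ \mathsf{in}\ N]\in\mathcal G^\perp$. Pair and case eliminations step to instances of the induction hypothesis. The remaining constructors are immediate, since quantum primitives return no functions.

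(d) *All names lie in $\mathcal S_n$, and all boxes in $\mathcal G_n$ are well founded.* This is clear for $n=0$. Assume it for $n$. Then generic values lie in $\mathcal S_n$, and $[\,]\in\mathcal G_n^\perp$ at output types. By (a), boxes in $\mathcal G_{n+1}$ are well founded. For $U\in\mathcal S_n$ and $E\in\mathcal S_n^\perp$, every successor of $E[a\,U^n]$ is well founded by the induction hypothesis. So $a\in\mathcal S_{n+1}$.

The lemma follows from (c) and (d). ∎

**Lemma 6.5.** *For every closed box, $I_\infty(W)=[\![W]\!]$.*

*Proof.* The actual denotations satisfy the equations of §6.4 with $I=[\![-]\!]$. So $\Theta([\![-]\!])\sqsubseteq[\![-]\!]$, and hence $I_\infty\sqsubseteq[\![-]\!]$.

For the converse, we show by well-founded induction that every proper, well-founded labelled program satisfies
$$[\![M]\!]\sqsubseteq[\![\,|M|\,]\!]_{I_\infty}.$$
A label step preserves both sides. At an ordinary step, both sides satisfy the same monotone equation. At $E[V^0U]$, the left side is $0$.

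At a call or return, apply the induction hypothesis to the successors $W_i\,U$ with fresh generic $U$. This gives
$$[\![W_i]\!]\sqsubseteq\Theta(I_\infty)(|W_i|)=I_\infty(|W_i|).$$
Together with the hypothesis for the answers to a call, the defining equation gives the claim.

Let $W^{[n]}$ be $W$ with every abstraction labelled $n$. Lemma 6.4 and the claim give $[\![W^{[n]}]\!]\sqsubseteq I_\infty(W)$. Since $\pi_n\uparrow\mathrm{id}$, we have $[\![W^{[n]}]\!]\uparrow[\![W]\!]$. ∎

**Proof of Theorem D.** One direction follows from Theorem C. For the other, $W_0\simeq W_0'$ gives $W_0\sim W_0'$ by Lemma 6.1. Lemmas 6.3 and 6.5 then give
$$[\![W_0]\!]=I_\infty(W_0)=I_\infty(W_0')=[\![W_0']\!].\qquad∎$$

### 6.6 The classical case and the need for the restriction

By probabilistic FPC we mean the fragment with recursive types built from $1,\otimes,\oplus,\to$, and a fair coin in place of the quantum primitives. Its types denote ordinary cpos. The type $A\to B$ denotes *all* continuous maps from $[\![A]\!]$ to the closure, under suprema of chains, of the simple subprobability valuations on $[\![B]\!]$. This is the model of [13] with chains in place of directed sets.

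**Corollary 6.6.** *Two terms of probabilistic FPC are contextually equivalent if and only if they are equal in this Scott-continuous model.*

*Proof.* Theorem D applies at every type. When no pattern contains a qubit, the contexts in Lemma 6.1 use only coins, so they belong to the fragment. ∎

**Proposition 6.7.** *Consider an interpretation in which closed computations of type $\mathsf{bit}\multimap\mathsf{bit}$ denote positive functionals of norm at most $1$ on a unital C\*-algebra. Suppose fair choice denotes averaging, and the probability of answering $1$ on input $b$ is the value at an element $0\le e_b\le1$. Then two contextually equivalent computations have different denotations.*

*Proof.* Let $f_{ij}:\mathsf{bit}\multimap\mathsf{bit}$ send $0$ to $i$ and $1$ to $j$. Let $M$ choose fairly between $f_{00}$ and $f_{11}$, and let $N$ choose fairly between $f_{01}$ and $f_{10}$.

The value produced by an evaluation of either term is applied at most once. Until then, reduction does not depend on which value was chosen. So the coin may be tossed at the moment of application, where both terms return a fresh fair bit on either input. Hence $M\simeq N$. Equivalences of this kind are studied in [20].

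Let $\varphi_{ij}$ be the denotation of $\mathsf{ret}\,f_{ij}$. Then $\varphi_{ij}(e_0)=i$ and $\varphi_{ij}(e_1)=j$. The Cauchy–Schwarz inequality, applied to $e_0$ if $i=0$ and to $1-e_0$ if $i=1$, gives $\varphi_{ij}(e_0e_1)=ij$. So the denotation of $M$ takes the value $\frac12$ at $e_0e_1$, while that of $N$ takes the value $0$. ∎
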